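\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{Extremal solutions of the fractional Gelfand problem on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{trm}{Theorem}
\newtheorem{lemma}[trm]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider the extremal solution $u^*$ of the Dirichlet problem
$$(-\Delta)^s u=\lambda f(u)$$
in the unit ball of $\R^n$, $n>2s$. Let $\Lambda$ be given by $(-\Delta)^s\log|x|^{-2s}=\Lambda|x|^{-2s}$, and let $H$ be the Hardy constant of $(-\Delta)^s$. For $0<s<1$ and $f(u)=e^u$ we prove that $u^*$ is unbounded whenever $\Lambda\le H$. This is the converse of a theorem of Ros-Oton, and it determines the critical dimension of the fractional Gelfand problem on a ball.

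We also prove, for every order $s>0$, that $u^*$ is bounded for all nondecreasing superlinear $f$ if and only if $\Lambda>H$. This extends the optimal dimension found by Cabr\'e and Capella for $s=1$, and improves on bounds of Sanz-Perela for $s<1$ and of Warnault for $s=2$.
\end{abstract}

\begin{center}
{\it Key Words:} Gelfand problem, fractional Laplacian, polyharmonic operator, extremal solution, stable solutions

\medskip
{\bf AMS subject classification: 35R11, 35J61, 35J40, 35B45, 35B65}
\end{center}

\section{Introduction}

Let $B\subset\R^n$ be the unit ball, let $s>0$, and assume throughout that $n>2s$. For $\lambda>0$ consider the problem
\begin{equation}\label{pb}
(-\Delta)^su=\lambda f(u)\ \text{ in }B,\qquad u=0\ \text{ in }\R^n\setminus B,
\end{equation}
where
\begin{equation}\label{hf}
f\in C^1([0,\infty)),\qquad f(0)>0,\qquad f'\ge0,\qquad \lim_{t\to\infty}\frac{f(t)}t=\infty.
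\end{equation}
The equation is understood weakly in the space $\mathcal H$ of functions in $H^s(\R^n)$ which vanish outside $B$. For integer $s$ it is the polyharmonic Dirichlet problem. There is a number $\lambda^*\in(0,\infty)$ such that \eqref{pb} has a minimal positive bounded solution $u_\lambda$ for $\lambda<\lambda^*$, and no positive bounded solution for $\lambda>\lambda^*$. The increasing limit $u^*:=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is called the extremal solution, and the basic question is in which dimensions it is bounded.

For $s=1$ the answer is known. Joseph and Lundgren \cite{JL} showed that for $f(u)=e^u$ the extremal solution is bounded exactly when $n\le9$. The case of a general $f$, raised by Brezis and V\'azquez \cite{BV}, was settled with the same bound on $n$ by Cabr\'e and Capella \cite{CC} in the ball, and by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in smooth domains.

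For other orders a candidate answer comes from the singular solution of the Liouville equation. Set
\begin{equation}\label{const}
a:=\frac n2-s,\qquad \Phi(z):=\frac{\Gamma(z+s)}{\Gamma(z)},\qquad
\Lambda:=4^s\Phi(1)\Phi(a),\qquad H:=4^s\Phi\Big(\frac a2\Big)^2.
\end{equation}
Then $(-\Delta)^s\log|x|^{-2s}=\Lambda|x|^{-2s}$, and $H$ is the best constant in Hardy's inequality $H\int|x|^{-2s}\varphi^2dx\le\int|(-\Delta)^{s/2}\varphi|^2dx$, see \cite{He,Ya}. So the singular solution is unstable exactly when $\Lambda>H$. For $s=1,2,3$ this condition reads $n\le9$, $n\le 12$, $n\le14$ respectively. For $0<s<1$ it holds when $n\le7$, when $n=8$ and $s>0.282\ldots$, and when $n=9$ and $s>0.632\ldots$, see \cite{RO}.

The study of \eqref{pb} for $0<s<1$ was started by Ros-Oton and Serra \cite{RS}. Ros-Oton \cite{RO} then proved that for $f(u)=e^u$ the extremal solution is bounded if $\Lambda>H$. The converse was left open, and to our knowledge it has remained so. The difficulty is that $\log|x|^{-2s}$ is negative outside $B$, so it does not provide a solution of \eqref{pb}, nor even a supersolution. For a general $f$, Sanz-Perela \cite{SP} proved boundedness when $2\le n<2(s+2+\sqrt{2(s+1)})$, building on work of Capella, D\'avila, Dupaigne and Sire \cite{CDDS}. This range is smaller than the one given by $\Lambda>H$.

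For $s=2$, D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} showed that the extremal solution for $e^u$ is bounded exactly when $n\le12$. For a general $f$, Warnault \cite{Wa} obtained boundedness when $n\le9$. We show that the condition $\Lambda>H$ is the right one for every order.

\begin{trm}\label{main} Let $s>0$ and $n>2s$.
\begin{itemize}
\item[(i)] If $\Lambda>H$, then $u^*$ is bounded for every $f$ satisfying \eqref{hf}.
\item[(ii)] If $\Lambda\le H$ and $0<s\le1$, then $u^*$ is unbounded for $f(u)=e^u$.
\item[(iii)] If $\Lambda\le H$, then $u^*$ is unbounded for some smooth convex $f$ satisfying \eqref{hf} and $C^{-1}e^t\le f(t)\le Ce^t$.
\end{itemize}
\end{trm}

In particular, for the half-Laplacian the extremal solution of the Gelfand problem is bounded if and only if $n\le8$. For the bilaplacian, Part (i) covers the dimensions $10$, $11$ and $12$ left out in \cite{Wa}. Part (ii) follows from a comparison between the minimal solutions and the singular Liouville profile.

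\begin{trm}\label{barrier} Let $0<s\le1$, $\Lambda\le H$ and $f(u)=e^u$. Then $\lambda^*\le\Lambda$, and for every $\lambda<\lambda^*$
\begin{equation}\label{below}
u_\lambda(x)<\log\frac{\Lambda}{\lambda|x|^{2s}}\qquad\text{for }0<|x|\le1.
\end{equation}
Moreover
\begin{equation}\label{asym}
u^*(x)=\log\frac{\Lambda}{\lambda^*|x|^{2s}}+o(1)\qquad\text{as }x\to0.
\end{equation}
\end{trm}

The proof has a parallel in the work of Malchiodi and Martinazzi \cite{MM} on the equation $-\Delta u=\lambda ue^{u^2}$ in the disk. They write a radial solution as an explicit Liouville profile plus a correction, and find that the correction has a favourable sign. A comparison of fluxes then keeps the solution below the profile all the way to the boundary. This one pointwise inequality replaces energy estimates, and it bounds both $\lambda$ and the nonlinear term.

Following them, we phrase our comparison in terms of fluxes. The profile is now the singular one, and the flux through a sphere is replaced by a fractional integral $J$ of the right-hand side (Lemma \ref{l:rad}). The correction is the explicit function $w$ in \eqref{defw}, which is nonincreasing exactly when $s\le1$. Since $w$ is explicit, we do not need the asymptotic expansion of \cite{MM}. For $s>1$ the sign is lost. In Part (iii) we restore it by adding a constant to the nonlinearity, which increases the flux and makes the solution steeper than the profile.

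Part (i) rests on an estimate which does not depend on $f$. A bounded solution $u$ of \eqref{pb} is called \emph{stable} if $\int_B\lambda f'(u)\varphi^2dx\le\int_{\R^n}|(-\Delta)^{s/2}\varphi|^2dx$ for all $\varphi\in\mathcal H$.

\begin{trm}\label{est} Let $s>0$ and $n>2s$, and let $\gamma$ satisfy
\begin{equation}\label{hg}
\max\Big\{\frac12,1-s\Big\}<\gamma<1+\frac a2,\qquad \Phi(\gamma)\Phi(a+1-\gamma)>\Phi\Big(\frac a2\Big)^2.
\end{equation}
There is $C=C(n,s,\gamma)$ with the following property. If $f\in C^1([0,\infty))$ is nonnegative and nondecreasing, and $u\ge0$ is a bounded, radially nonincreasing, stable solution of \eqref{pb}, then
\begin{equation}\label{dec}
\lambda f(u(x))\le C\|u\|_{L^1(B)}|x|^{2-2s-2\gamma}\qquad\text{for }0<|x|\le 1.
\end{equation}
If $\Lambda>H$, then $\|u\|_{L^\infty(B)}\le C(n,s)\|u\|_{L^1(B)}$.
\end{trm}

As in \cite{CC}, we test the stability with the radial derivative of $u$ times a power of $|x|$. We do this in the dual (Birman--Schwinger) form of the stability inequality, which requires $f'\ge0$, an assumption not needed for the estimates of \cite{CC} and \cite{SP}. The flux formula turns the result into an inequality between convolutions on the line. Its sign is decided by a property of the Gamma function (Lemma \ref{l:gamma}).

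Our arguments use the radial symmetry and say nothing about other domains. For $s>1$ they also do not decide whether one can take $f(u)=e^u$ in Part (iii).

\medskip
\noindent We write $C$ and $c$ for positive constants whose values are not fixed. In Section \ref{s:est} they depend only on $n$, $s$ and $\gamma$.

\section{Proof of Theorem \ref{barrier}}

Up to Lemma \ref{l:min} the order $s>0$ is arbitrary. The solution in $\mathcal H$ of $(-\Delta)^su=F$ in $B$ is $GF(x)=\int_BG(x,y)F(y)dy$, where $G$ is Boggio's kernel (see \cite{DG,AJS} for all $s>0$)
$$G(x,y)=c_{n,s}\int_0^{\delta(x)\delta(y)}\frac{\tau^{s-1}\,d\tau}{(|x-y|^2+\tau)^{n/2}},\qquad \delta(x):=1-|x|^2.$$
It follows that
\begin{equation}\label{Gbd}
c\,\delta(x)^s\delta(y)^s\le G(x,y)\le C|x-y|^{2s-n},
\end{equation}
and that $G$ is compact on $L^2(B)$ and from $L^\infty(B)$ to $C(\overline B)$. Moreover $G$ differs from the Riesz kernel by a kernel which is smooth in $x\in B$. The usual bootstrap then shows that bounded solutions of \eqref{pb} belong to $C(\overline B)\cap C^1(B)$.

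We regard radial functions as functions of $\s=|x|^2\in[0,1]$, and a prime on them denotes $d/d\s$. Set $\langle F_1,F_2\rangle:=\int_0^1F_1F_2\,\s^{n/2-1}d\s$, which is a fixed multiple of the product of $L^2(B)$, and
$$JF(\s):=\frac{4^{-s}}{\Gamma(s)}\int_0^1(1-\theta)^{s-1}\theta^{\frac n2-1}F(\theta\s)\,d\theta,\qquad
Ih(\s):=\frac1{\Gamma(s)}\int_\s^1(\rho-\s)^{s-1}h(\rho)\,d\rho.$$
For $s=1$ the function $\s^{n/2}JF$ is a multiple of the flux of $-\nabla GF$ through the sphere $\{|x|^2=\s\}$. For every $s$ the value $JF(\s)$ depends only on the values of $F$ inside that sphere, and
\begin{equation}\label{Jpow}
J\s^z=\frac{4^{-s}\s^z}{\Phi(\frac n2+z)}\qquad\text{for }z>-\frac n2.
\end{equation}

Both operators are convolutions in the variable $t=\log\s$. For $b\in\R$ define
$$[F]_b(t):=e^{bt}F(e^t)\mathbf 1_{\{t<0\}},\qquad k_b(\tau):=\frac{e^{-b\tau}(1-e^{-\tau})^{s-1}}{\Gamma(s)}\mathbf 1_{\{\tau>0\}}.$$
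A change of variables gives, for $t<0$,
\begin{equation}\label{conv}
[JF]_b(t)=4^{-s}\big(k_{\frac n2-b}*[F]_b\big)(t),\qquad [Ih]_b(t)=\int_t^0k_b(t'-t)[h]_{b+s}(t')\,dt'.
\end{equation}
For $b>0$, Euler's Beta integral gives
\begin{equation}\label{FT}
\widehat k_b(y):=\int_\R e^{-iy\tau}k_b(\tau)\,d\tau=\frac1{\Phi(b+iy)}.
\end{equation}
Factorizations like the next one are classical for Riesz potentials of radial functions, see \cite{Ru}.

\begin{lemma}\label{l:rad} Let $F$ be radial, and either nonnegative or bounded. Then
\begin{equation}\label{rad}
GF(\s)=IJF(\s)=\frac{(1-\s)^s}{\Gamma(s)}\int_0^1\theta^{s-1}JF\big(\theta+(1-\theta)\s\big)\,d\theta,
\end{equation}
and
\begin{equation}\label{quad}
\langle GF,F\rangle=4^{-s}\int_{-\infty}^0\big(k_{\frac a2}*[F]_{\frac a2+s}\big)^2dt\le\frac1H\langle\s^sF,F\rangle.
\end{equation}
\end{lemma}

\begin{proof} By Dyda's formula (\cite{Dy}, and \cite{DKK} for all $s>0$), for $j=0,1,2,\dots$ we have in $B$
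$$(-\Delta)^s(1-\s)_+^{s+j}=F_j:=\frac{4^s\,\Gamma(s+j+1)}{j!}\sum_{i=0}^j\binom ji\Phi\Big(\frac n2+i\Big)(-\s)^i.$$
By \eqref{Jpow}, $JF_j=\frac{\Gamma(s+j+1)}{j!}(1-\s)^j$. Hence $IJF_j=(1-\s)^{s+j}=GF_j$, and $G=IJ$ on polynomials in $\s$. At each point, $GF$ and $IJF$ are integrals of $F$ against finite positive measures on $[0,1]$. These measures have the same moments, so they coincide. The second equality in \eqref{rad} is a change of variables.

By Fubini's theorem $\langle IJF,F\rangle=4^s\int_0^1(JF)^2\rho^{\frac n2+s-1}d\rho$, which by \eqref{conv} is the equality in \eqref{quad}. The inequality is Young's, because $\|k_{a/2}\|_{L^1}=1/\Phi(a/2)$.
\end{proof}

By \eqref{rad}, $G1=c_1(1-\s)^s$ with $c_1>0$, and $G$ preserves the class of nonnegative, radially nonincreasing functions. We shall use Hardy's inequality \eqref{quad} in the following form.

\begin{lemma}\label{l:hardy} Let $g\ge0$ be radial, with $\s^sg$ bounded and $\liminf_{\s\to0}\s^sg>0$. Then the inequality $\s^sg\le H\,Gg$ cannot hold in all of $(0,1)$.
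\end{lemma}

\begin{proof} We have $Jg\ge c\s^{-s}$ near $0$, so $Gg\to\infty$ as $\s\to0$ by \eqref{rad}. If the inequality held, it would therefore be strict near $0$, where $g>0$. Since $a>0$, the product $\langle\s^sg,g\rangle$ is finite. We would get $\langle\s^sg,g\rangle<H\langle Gg,g\rangle$, against \eqref{quad}.
\end{proof}

The next facts are standard (see \cite{CR,RS}). We include the proof in order to cover all orders. By a supersolution we mean a function $v\ge0$, possibly unbounded, with $v\ge\lambda Gf(v)$. Notice that if $V:=\lambda f'(u)$, then the stability of $u$ is equivalent to $\|V^{1/2}GV^{1/2}\|_{L^2\to L^2}\le1$.

\begin{lemma}\label{l:min} Assume \eqref{hf}, and let $\lambda^*$ be the supremum of the $\lambda$ for which \eqref{pb} has a positive bounded solution. Then $0<\lambda^*<\infty$. For $\lambda<\lambda^*$ there is a bounded solution $u_\lambda$ which lies below every supersolution. It is radially nonincreasing, stable and nondecreasing in $\lambda$, and $\sup_{\lambda<\lambda^*}\|u_\lambda\|_{L^1}<\infty$.
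\end{lemma}

\begin{proof} The iterates $u^0=0$, $u^{j+1}=\lambda Gf(u^j)$ are radially nonincreasing, increase with $j$, and stay below every supersolution. The function $G1$ is a supersolution for small $\lambda$, and a solution for one value of $\lambda$ is a supersolution for all smaller values. This gives $\lambda^*>0$, the solutions $u_\lambda$, and their monotonicity.

For a positive bounded solution $u$ let $m:=\|u\|_{L^1}=c_1\lambda\int_Bf(u)\delta^sdx$. By \eqref{Gbd} we have $u\ge cm\delta^s$, and so $m\ge c\lambda f(cm)$. By \eqref{hf} this bounds $\lambda$, and it bounds $m$ when $\lambda\ge\lambda^*/2$.

Finally suppose that $\mu:=\|V^{1/2}GV^{1/2}\|>1$ for $u=u_\lambda$. A nonnegative top eigenfunction provides a bounded $\varphi>0$ with $G(V\varphi)=\mu\varphi$. Both $\varphi$ and $u$ are comparable to $\delta^s$. For small $\ve>0$ the function $v=u-\ve\varphi$ is then nonnegative, and
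$$\lambda Gf(v)=u-\ve\mu\varphi+o(\ve)\delta^s\le v.$$
So $v$ is a supersolution smaller than $u_\lambda$, which is impossible.
\end{proof}

We now turn to the Liouville profile. By \eqref{const} and \eqref{Jpow} we have $J(\Lambda\s^{-s})=\Gamma(1+s)\s^{-s}$. Hence \eqref{rad} gives
\begin{equation}\label{defw}
G(\Lambda\s^{-s})=-s\log\s+w(\s),\qquad w(\s):=s\int_\s^1\frac{(1-\theta)^{s-1}-1}{\theta}\,d\theta.
\end{equation}
The correction $w$ is continuous on $[0,1]$, and it is nonincreasing if $s\le1$.

In the rest of this section $0<s\le1$, $\Lambda\le H$ and $f(u)=e^u$. Given a radial solution of $u=\lambda Ge^u$, we measure its distance from the profile by
$$Z:=\log\frac{\Lambda}{\lambda\s^s}-u,\qquad g:=\Lambda\s^{-s}-\lambda e^u=\Lambda\s^{-s}(1-e^{-Z}).$$
By \eqref{rad} and \eqref{defw},
\begin{equation}\label{eqZ}
Z=\log\frac\Lambda\lambda-w+IJg.
\end{equation}

\begin{lemma}\label{l:touch} If $u$ is bounded and $Z\ge0$ on $(0,1]$, then $Z>0$ on $(0,1]$.
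\end{lemma}

\begin{proof} Since $Z\ge0$, we have $g\ge0$ and $Jg\ge0$. That is, the flux of $u$ never exceeds the flux of the profile. Suppose that $Z(\s_0)=0$ for some $\s_0\in(0,1]$. For $\s<\s_0$, subtracting \eqref{eqZ} at $\s_0$ from \eqref{eqZ} at $\s$ gives
\begin{align*}
Z(\s)={}&w(\s_0)-w(\s)+\frac1{\Gamma(s)}\int_{\s_0}^1\big[(\rho-\s)^{s-1}-(\rho-\s_0)^{s-1}\big]Jg(\rho)\,d\rho\\
&+\frac1{\Gamma(s)}\int_\s^{\s_0}(\rho-\s)^{s-1}Jg(\rho)\,d\rho.
\end{align*}
Because $s\le1$, both $w(\s_0)-w(\s)$ and the first integral are nonpositive. Let $g_0:=g\mathbf 1_{(0,\s_0)}$. On $(0,\s_0)$ we have $Jg=Jg_0$, so the last term is at most $Gg_0(\s)$. Therefore
$$\s^sg_0=\Lambda(1-e^{-Z})\le\Lambda Z\le H\,Gg_0\qquad\text{on }(0,\s_0).$$
The inequality $\s^sg_0\le HGg_0$ is trivial on $[\s_0,1)$. As $u$ is bounded, $\s^sg_0\to\Lambda$ as $\s\to0$, and we contradict Lemma \ref{l:hardy}.
\end{proof}

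\noindent\emph{Proof of Theorem \ref{barrier} (completed).} The set of $\lambda\in(0,\lambda^*)$ such that $\lambda\s^se^{u_\lambda}\le\Lambda$ on $[0,1]$ is an interval, and it contains all small $\lambda$. Call $\bar\lambda$ its supremum. Taking $\s=1$ shows that $\bar\lambda\le\Lambda$. By monotone convergence, $u:=\lim_{\lambda\uparrow\bar\lambda}u_\lambda$ satisfies $u=\bar\lambda Ge^u$ and $\bar\lambda\s^se^u\le\Lambda$.

We claim that $u$ is unbounded. Otherwise Lemma \ref{l:touch} shows that $V:=\bar\lambda e^u$ satisfies $\s^sV<\Lambda\le H$ on $[0,1]$. If $\varphi\in C([0,1])$ solves $\varphi=G(V\varphi)$, then by \eqref{quad}
$$\langle V\varphi,\varphi\rangle=\langle G(V\varphi),V\varphi\rangle\le\frac1H\langle\s^sV^2\varphi,\varphi\rangle,$$
which forces $\varphi=0$. Since $G$ is compact, the implicit function theorem in $C([0,1])$ gives solutions $v_\lambda$ for all $\lambda$ near $\bar\lambda$, with $v_\lambda\to u$ uniformly as $\lambda\to\bar\lambda$. For $\lambda$ slightly larger than $\bar\lambda$ we then have $\lambda<\lambda^*$ and $\lambda\s^se^{u_\lambda}\le\lambda\s^se^{v_\lambda}<\Lambda$. This contradicts the definition of $\bar\lambda$, and the claim follows.

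Consequently $\bar\lambda=\lambda^*\le\Lambda$, and $u=u^*$ is unbounded. Lemma \ref{l:touch} gives \eqref{below}.

It remains to prove \eqref{asym}. Let $Z\ge0$ and $g$ correspond to $u^*$, and set $\omega:=[1-e^{-Z}]_0$, so that $0\le\omega\le1$. The function $\Psi:=4^{-s}\Lambda\,k_a*\omega$ is nonnegative, bounded and uniformly continuous. By \eqref{conv} and \eqref{eqZ},
\begin{equation}\label{Zt}
Z(e^t)=\log\frac\Lambda{\lambda^*}-w(e^t)+\frac1{\Gamma(s)}\int_t^0\Psi\,dt'+\int_0^{-t}\Big(k_0(\tau)-\frac1{\Gamma(s)}\Big)\Psi(t+\tau)\,d\tau,
\end{equation}
where $k_0-1/\Gamma(s)$ is nonnegative and integrable on $(0,\infty)$.

Suppose that $\int_{-\infty}^0\Psi\,dt=\infty$. Then $Z\to\infty$, that is $e^{u^*}=o(\s^{-s})$ as $\s\to0$. By \eqref{rad} this gives $u^*=o(|\log\s|)$, and so $e^{u^*}\le C\s^{-s/2}$. Using \eqref{rad} again we find that $u^*$ is bounded, which is false.

Hence $\Psi$ is integrable on $(-\infty,0)$. It follows that $\omega$ is integrable and that $\Psi(t)\to0$ as $t\to-\infty$. By \eqref{Zt}, $Z$ has a finite limit as $\s\to0$. This limit is $0$ because $\omega$ is integrable, and this is \eqref{asym}. \hfill$\square$

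\section{Proof of Theorem \ref{est}}\label{s:est}

The order $s>0$ is again arbitrary. Fix $\gamma$ as in \eqref{hg} and set
$$\gamma_0:=\frac a2,\qquad\gamma_1:=\gamma,\qquad\gamma_2:=a+1-\gamma,\qquad K_i:=k_{\gamma_i}.$$
Notice that $\gamma_2>\gamma_0$. We first show that the second inequality in \eqref{hg} persists along vertical lines. The proof follows one change of sign through two integral transforms, a device from the theory of total positivity \cite{Ka}.

\begin{lemma}\label{l:gamma} Let $\frac12<\gamma_1<\gamma_0<\gamma_2$ and $\Phi(\gamma_1)\Phi(\gamma_2)>\Phi(\gamma_0)^2$. Then
$$|\Phi(\gamma_1+iy)\Phi(\gamma_2+iy)|>|\Phi(\gamma_0+iy)|^2\qquad\text{for every }y\in\R.$$
\end{lemma}

\begin{proof} Let $T(y)$ be the logarithm of the quotient of the two sides, so that $T(0)>0$. With $\psi=\Gamma'/\Gamma$ we have $(\log\Phi)'(z)=\int_0^s\psi'(z+\tau)d\tau$. Hence
$$T(y)=\operatorname{Re}\int_0^\infty N(x)\,\psi'\big(x+\tfrac12+iy\big)\,dx,$$
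where
$$N(x):=|W_x\cap(\gamma_0,\gamma_2)|-|W_x\cap(\gamma_1,\gamma_0)|,\qquad W_x:=\big(x+\tfrac12-s,\;x+\tfrac12\big).$$
The function $N$ is continuous, with compact support in $(0,\infty)$. It is nonpositive while $W_x$ lies to the left of $\gamma_0$, nondecreasing while $\gamma_0\in W_x$, and nonnegative afterwards. So there is $\bar x>0$ with $N\le0$ on $(0,\bar x)$ and $N\ge0$ on $(\bar x,\infty)$.

For $\operatorname{Re}z>0$ we have
$$\psi'\big(z+\tfrac12\big)=\int_0^\infty\frac{te^{-zt}}{2\sinh(t/2)}\,dt,\qquad
\frac t{2\sinh(t/2)}=\int_\R\frac{\pi e^{-i\eta t}}{1+\cosh2\pi\eta}\,d\eta.$$
Therefore
$$T(y)=\int_\R\frac{\pi S(\eta)\,d\eta}{1+\cosh2\pi(\eta-y)},\qquad S(\eta):=\int_0^\infty\frac{xN(x)}{x^2+\eta^2}\,dx.$$
As a function of $\eta\ge0$, the quotient $(\bar x^2+\eta^2)/(x^2+\eta^2)$ decreases if $x<\bar x$ and increases if $x>\bar x$. So $(\bar x^2+\eta^2)S(\eta)$ is nondecreasing for $\eta\ge0$. The function $S$ is even, and it is positive somewhere because $T(0)>0$. Hence there is $\eta_0\in[0,\infty)$ with $S\le0$ on $(0,\eta_0)$ and $S\ge0$ on $(\eta_0,\infty)$.

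Write $X=\cosh2\pi\eta$ and $Y=\cosh2\pi y$. Adding the contributions of $\eta$ and $-\eta$ we get
$$T(y)=2\pi\int_0^\infty\frac{S(\eta)}{X+1}\,R(X,Y)\,d\eta,\qquad R(X,Y):=\frac{(XY+1)(X+1)}{(X+Y)^2}.$$
Here $R>0$ and $R(X,1)=1$. Since $Y\ge1$,
$$\partial_X\log R=\frac1{X+1/Y}+\frac1{X+1}-\frac2{X+Y}\ge0.$$
It follows that $T(y)\ge R(\cosh2\pi\eta_0,Y)\,T(0)>0$.
\end{proof}

\begin{lemma}\label{l:coer} For every nonnegative $v\in L^1(\R)\cap L^2(\R)$,
$$Q(v):=\int_\R(K_0*v)^2dt-\int_\R(K_1*v)(K_2*v)\,dt\ge c\,\bigg(\sup_{t\in\R}\int_{t-1}^tv\,dt'\bigg)^2.$$
\end{lemma}

\begin{proof} We first show that $Q(v)\ge c\int_{-\ve}^\ve|\widehat v|^2dy$ for some $\ve\in(0,1]$ independent of $v$. If $\gamma_1<\gamma_0$, Plancherel's theorem gives
$$Q(v)\ge\frac1{2\pi}\int_\R\big(|\widehat K_0|^2-|\widehat K_1\widehat K_2|\big)|\widehat v|^2dy.$$
The weight is continuous, and it is positive by \eqref{FT} and Lemma \ref{l:gamma}. If instead $\gamma_1\ge\gamma_0$, then $0\le K_1,K_2\le K_0$. As $v\ge0$, we get $Q(v)\ge\int((K_0-K_2)*v)^2dt$. We conclude by Plancherel's theorem again, since $\widehat K_0(0)>\widehat K_2(0)$.

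Now $\theta(t):=t^{-2}\sin^2(\ve t/2)$ is nonnegative, and it is bounded below by a positive constant on $[-1,1]$. Its Fourier transform is bounded and supported in $[-\ve,\ve]$. So for every $t$
$$\int_{t-1}^tv\,dt'\le C(\theta*v)(t)\le C\|\widehat v\|_{L^2(-\ve,\ve)}.$$
\end{proof}

Let $u$ be as in Theorem \ref{est}, and set
$$F:=\lambda f(u),\qquad V:=\lambda f'(u),\qquad p:=-u'\ge0,\qquad q:=-F'=Vp\ge0,\qquad M:=JF(1).$$
The number $M$ plays the role of the flux through $\partial B$. Since $F\ge0$ is nonincreasing and $\|u\|_{L^1}=c_1\int_BF\delta^sdx$, we have
\begin{equation}\label{M}
M\le C\int_0^{1/2}F\s^{\frac n2-1}d\s\le C\|u\|_{L^1},\qquad F(\s)\le C(\s)M\quad\text{for }\s\in(0,1].
\end{equation}
Define $g:=[q]_{s+\gamma}$. By \eqref{M}, for every $j\ge1$
\begin{equation}\label{far}
\int_{-j}^0g\,dt=\int_{e^{-j}}^1\s^{s+\gamma-1}q\,d\s\le C(j)M.
\end{equation}
Let $\chi(t)$ be equal to $1$ for $t\le-2$, equal to $0$ for $t\ge-1$, and affine in between. As $u\in C^1(B)$, both $p$ and $q$ are $O(\s^{-1/2})$ near $0$. Because $\gamma>\frac12$, it follows that $g\in L^1(\R)$ and $\chi g\in L^\infty(\R)$, so the convolution integrals below are finite.

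\begin{lemma}\label{l:stab} Let $\kappa:=\min\{\gamma_0,\gamma_1\}$ and $A:=\int_\R e^{\kappa t}\chi g\,dt$. Then $Q(\chi g)\le C(A^2+MA)$.
\end{lemma}

\begin{proof} The function $F$ is absolutely continuous on $[0,1]$, and $-(JF)'=\s^{-1}J(\s q)$. Writing $JF(\rho)=M-\int_\rho^1(JF)'$ in \eqref{rad} and differentiating, we find for almost every $\s$
$$p=\frac{M(1-\s)^{s-1}}{\Gamma(s)}+I\big(\s^{-1}J(\s q)\big).$$
By \eqref{conv} this reads
\begin{equation}\label{eqp}
[p]_\gamma(t)=MK_1(-t)+4^{-s}\int_t^0K_1(t'-t)\,(K_2*g)(t')\,dt'.
\end{equation}

Take $\varphi:=\s^{\gamma-a/2}\,p\,\chi(\log\s)$, which belongs to $L^2(B)$ because $2\gamma+s>1$. The stability of $u$ gives $\langle G(V\varphi),V\varphi\rangle\le\langle V\varphi,\varphi\rangle$. We have
$$[V\varphi]_{\frac a2+s}=\chi g,\qquad\langle V\varphi,\varphi\rangle=\int_\R\chi^2g\,[p]_\gamma\,dt.$$
So \eqref{quad}, \eqref{eqp} and Fubini's theorem yield
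\begin{equation}\label{key}
\int_{-\infty}^0(K_0*\chi g)^2dt\le\int_\R(K_1*\chi^2g)(K_2*g)\,dt+4^sM\,(K_1*\chi^2g)(0),
\end{equation}
where we enlarged the domain of a nonnegative integral on the right.

It remains to estimate the effect of the cut-off. We use the bound
\begin{equation}\label{kb}
K_i(\tau)\le C(1+\tau^{-1})e^{-\gamma_i\tau}\qquad\text{for }\tau>0.
\end{equation}
Since $\chi$ vanishes for $t\ge-1$, it gives $(K_i*\chi g)(t)\le CAe^{-\gamma_it}$ for $t\ge0$ and $i=0,1$. Hence $\int_0^\infty(K_0*\chi g)^2dt\le CA^2$, and the last term in \eqref{key} is at most $CMA$.

Next, with $\mathcal K(\tau):=\int_0^\infty K_1(\tau+\tau')K_2(\tau')\,d\tau'$, we have
\begin{multline*}
\int_\R(K_1*\chi^2g)(K_2*g)\,dt-\int_\R(K_1*\chi g)(K_2*\chi g)\,dt\\
=\iint\chi(t)\big(\chi(t)-\chi(t')\big)\mathcal K(t'-t)\,g(t)g(t')\,dt\,dt'.
\end{multline*}
The integrand can be positive only if $t<t'$ and $-2<t'<0$. For such points let $\tau=t'-t$. Then $\chi(t)-\chi(t')\le\min\{1,\tau\}$, and $\mathcal K(\tau)\le C(1+\tau^{-1})e^{-\gamma_1\tau}$ by \eqref{kb}. The product of these two factors is therefore at most $Ce^{\gamma_1t}$. By \eqref{far} the double integral is at most $CA\int_{-2}^0g\,dt'\le CMA$. Inserting these estimates in \eqref{key} proves the lemma.
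\end{proof}

\noindent\emph{Proof of Theorem \ref{est} (completed).} Let $L:=\sup_t\int_{t-1}^t\chi g\,dt'$, which is finite. Lemmas \ref{l:coer} and \ref{l:stab} give $L\le C(A+M)$. Splitting the integral $A$ at $t=-j$ and using \eqref{far}, we get
$$A\le Ce^{-\kappa j}L+C(j)M.$$
For a large fixed $j$ the term containing $L$ can be absorbed, and so $L\le CM$. Together with \eqref{far}, this shows that $\int_{t-1}^tg\,dt'\le CM$ for all $t\le0$. Consequently
$$F(e^{t-1})-F(e^t)=\int_{t-1}^te^{(1-s-\gamma)t'}g(t')\,dt'\le CMe^{(1-s-\gamma)t}.$$
We sum over $t=0,-1,-2,\dots$, recalling that $1-s-\gamma<0$ and $F(1)\le CM$. Since $F$ is monotone, we obtain $F(\s)\le CM\s^{1-s-\gamma}$. By \eqref{M} this is \eqref{dec}.

If $\Lambda>H$, then \eqref{hg} holds for $\gamma=1$, hence also for some $\gamma<1$. For this $\gamma$, \eqref{Gbd} and \eqref{dec} give
$$\|u\|_{L^\infty}=u(0)\le C\|u\|_{L^1}\int_B|y|^{2-2\gamma-n}dy\le C\|u\|_{L^1}.$$
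\hfill$\square$

\section{Proof of Theorem \ref{main}}

If $\Lambda>H$, Lemma \ref{l:min} and Theorem \ref{est} show that $\sup_{\lambda<\lambda^*}\|u_\lambda\|_{L^\infty}<\infty$, which is Part (i). Part (ii) is contained in Theorem \ref{barrier}.

For Part (iii) assume that $\Lambda\le H$. We prescribe a singular solution and read off the nonlinearity from it, as Villegas \cite{Vi} did for $s=1$. Let $\s_1:=1/(2+2s)$, and fix a smooth nonincreasing function $\zeta$ on $[0,1]$, equal to $1$ near $0$ and to $0$ on $[\s_1,1]$. For $D>0$ set
$$\overline F(\s):=D+s\Lambda\int_\s^1\rho^{-s-1}\zeta(\rho)\,d\rho,\qquad\overline u:=G\overline F.$$
Then $\overline F=\Lambda\s^{-s}+D+E$, where $E\in C^\infty([0,1])$ does not depend on $D$. By \eqref{rad}, $GE$ is smooth on $[0,1)$, and $\overline u$ is smooth on $(0,1)$ with $\overline u'<0$. By \eqref{defw},
$$\overline u=-s\log\s+w+c_1D(1-\s)^s+GE.$$
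Hence
$$\Pi(\s):=-\s\overline u'(\s)=s(1-\s)^{s-1}+sc_1D\,\s(1-\s)^{s-1}-\s(GE)'(\s).$$
The derivative of $\s(1-\s)^{s-1}$ is $(1-\s)^{s-2}(1-s\s)$, which is positive on $[0,\s_1]$. So we can fix $D$ large enough that $\Pi$ is increasing on $[0,\s_1]$. There we have $\Pi\ge\Pi(0)=s$, which means that $\overline u$ is at least as steep as the Liouville profile.

The function $\overline u$ maps $(0,1]$ bijectively onto $[0,\infty)$, so we can define $f$ by $f(\overline u(\s))=\overline F(\s)$. Then $\overline u=Gf(\overline u)$. The function $f$ equals $D$ near $0$ and is smooth. It is comparable to $e^t$, because $\overline u=-s\log\s+O(1)$ and $\overline F$ is comparable to $\s^{-s}$. Moreover
\begin{equation}\label{fprime}
0\le f'(\overline u(\s))=\frac{s\Lambda\s^{-s}\zeta(\s)}{\Pi(\s)}\le H\s^{-s}.
\end{equation}
The middle expression is nonincreasing in $\s$, so $f$ is convex. In particular \eqref{hf} holds.

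We now identify $\lambda^*$, following the idea of \cite{BV}. For $\lambda<1$ the function $\lambda\overline u$ is a supersolution. The iteration in Lemma \ref{l:min} therefore converges to a solution $u\le\lambda\overline u$. It satisfies $f(u)\le C\s^{-\lambda s}$, so $u$ is bounded by \eqref{rad}. Hence $\lambda^*\ge1$.

Suppose that there is a positive bounded solution for some $\lambda\ge1$. Then the iteration for $\lambda=1$ converges to a bounded radial solution $u_1\le\overline u$. The function $g:=f(\overline u)-f(u_1)$ is nonnegative, $Gg=\overline u-u_1$, and $\s^sg\to\Lambda$ as $\s\to0$. By convexity and \eqref{fprime},
$$\s^sg\le\s^sf'(\overline u)(\overline u-u_1)\le H\,Gg,$$
which contradicts Lemma \ref{l:hardy}.

Thus $\lambda^*=1$, and there is no positive bounded solution for $\lambda=1$. By monotone convergence $u^*=Gf(u^*)$, so $u^*$ is unbounded. \hfill$\square$

\end{document}
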